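\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand\RR{{\mathbb R}}
\newcommand\TT{{\mathbb T}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cE{{\mathcal E}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}
\newcommand\cR{{\mathcal R}}
\newcommand\cS{{\mathcal S}}
\newcommand\pP{{\bf P}}
\newcommand\iI{{\bf I}}
\newcommand\eps{\varepsilon}
\newcommand\p{\partial}
\newcommand\dd{\,\mathrm{d}}
\newcommand\ddt{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Navier-Stokes-Fourier limit for large critical data]
{Incompressible Navier-Stokes-Fourier Limit from the Boltzmann Equation:
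Large Ill-Prepared Data of Critical Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for small Knudsen number $\eps$, the Boltzmann equation has a strong solution as long as the incompressible Navier-Stokes equations do, and that this solution converges strongly once the acoustic waves and the initial layer are subtracted. The domain is the whole space or the torus in dimension $d=2,3$, and collision kernels without spectral gap are included. The macroscopic datum is arbitrary in $\dot H^{d/2-1}$. The microscopic datum may have any size $o(1/\eps)$, and this threshold is sharp. The main ingredient is a linear estimate in which the microscopic datum affects the fluid modes of frequency $\xi$ only through a factor $\eps|\xi|$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Boltzmann Equation}
Let $d\in\{2,3\}$, and let $\Omega$ be $\RR^d$ or $\TT^d=(\RR/2\pi\ZZ)^d$. In the diffusive scaling with Knudsen number $0<\eps\le1$, the density $f_\eps(t,x,v)$ of a rarefied gas obeys
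\[
\p_tf_\eps+\frac1\eps v\cdot\nabla_xf_\eps=\frac1{\eps^2}\mathcal Q(f_\eps,f_\eps),
\qquad x\in\Omega,\quad v\in\RR^3 .
\]
When $d=2$, nothing depends on $x_3$ and we identify $\RR^2$ with $\RR^2\times\{0\}$. The collision operator is
\[
\mathcal Q(f,g)=\int_{\RR^3}\int_{\mathbb S^2}|v-v_*|^\gamma b(\cos\vartheta)\,(f'_*g'-f_*g)\dd\sigma\dd v_*,
\]
where primes and stars indicate evaluation at $v_*$, $v'=\frac12(v+v_*+|v-v_*|\sigma)$ and $v_*'=v+v_*-v'$. The angle between $v-v_*$ and $\sigma$ is $\vartheta$, and $b\ge0$ vanishes for $\vartheta>\pi/2$. Throughout the paper one of the following is assumed.
\begin{itemize}
\item \emph{Non-cutoff case:} $b(\cos\vartheta)\sim\vartheta^{-2-2s}$ on $(0,\pi/2]$, with $0<s<1$ and $\gamma>\max\{-3,-\frac32-2s\}$. This includes all inverse power laws.
\item \emph{Cutoff case:} $b$ is integrable on the sphere and has a positive lower bound for $\vartheta\le\pi/2$, and $-\frac32<\gamma\le1$. Here we put $s=0$.
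\end{itemize}

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $f_\eps=\mu+\eps\sqrt\mu\,g_\eps$. We use the symmetrized bilinear operator and its linearization,
\[
\Gamma(f,g)=\frac{\mathcal Q(\sqrt\mu f,\sqrt\mu g)+\mathcal Q(\sqrt\mu g,\sqrt\mu f)}{2\sqrt\mu},
\qquad \cL g=-2\Gamma(\sqrt\mu,g).
\]
The problem to be studied is
\begin{equation}\label{BE}
\begin{cases}
\p_tg_\eps+\frac1\eps v\cdot\nabla_xg_\eps+\frac1{\eps^2}\cL g_\eps=\frac1\eps\Gamma(g_\eps,g_\eps),\\
g_\eps|_{t=0}=g_{\eps,0}.
\end{cases}
\end{equation}
The semigroup obtained by dropping the right-hand side is denoted by $U_\eps(t)$.

\subsection{Notations}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the Hermitian product of $L^2_v$. Let $\pP$ be the orthogonal projection onto $\cN=\ker\cL$, and let $g_1=\pP g$, $g_2=(\iI-\pP)g$. An element
\[
w=\Big(\rho+u\cdot v+\theta\,\frac{|v|^2-3}2\Big)\sqrt\mu
\]
of $\cN$ is identified with $(\rho,u,\theta)$, so that $\|w\|^2=|\rho|^2+|u|^2+\frac32|\theta|^2$. The acoustic operator is
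\[
\cA w=\pP(v\cdot\nabla_xw)=\big(\nabla\cdot u,\ \nabla(\rho+\theta),\ \tfrac23\nabla\cdot u\big).
\]
On the torus we impose the usual normalization that all macroscopic parts have zero mean. It is preserved by the equation.

The dissipation norm is $\|g\|_V=\|\langle v\rangle^{\gamma/2}g\|$ in the cutoff case. In the non-cutoff case it is the norm of \cite{AMUXY1},
\[
\|g\|_V^2=\iiint|v-v_*|^\gamma b(\cos\vartheta)\Big\{\mu_*|g'-g|^2+|g_*|^2\big(\sqrt{\mu'}-\sqrt\mu\big)^2\Big\}\dd\sigma\dd v_*\dd v .
\]
Let $V$ be the closure of the Schwartz class $\cS$ for this norm, and $V'$ its dual. If $\gamma+2s<0$, then $V$ is not contained in $L^2_v$ and $\cL$ has no spectral gap.

We write $g(x)=\int\hat g(\xi)e^{ix\cdot\xi}\dd\xi$, with the counting measure on $\ZZ^d$ if $\Omega=\TT^d$. Put $[\xi]=|\xi|$ for $\xi\neq0$, $[0]=1$, and
\[
\alpha=\frac d2-1,\qquad \omega(\xi)=\frac{[\xi]}{1+\eps[\xi]},\qquad
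\chi_\eps(\xi)=\mathbf 1_{\{[\xi]\le1/\eps\}}.
\]
The Fourier multiplier with symbol $\chi_\eps$ is also written $\chi_\eps$. For a function $a(\xi)\geq0$ define
\[
|a|_*=\|[\xi]^\alpha a\|_{L^2_\xi},\qquad
|a|_\eps=\eps|\omega a|_*+\eps\|a\|_{L^1_\xi}.
\]
For $g=g(x,v)$ the same symbols denote these norms of $\xi\mapsto\|\hat g(\xi)\|$. Thus $|g|_*$ is the norm of $\dot H^\alpha_xL^2_v$, which is critical for the Navier-Stokes equations, and
\begin{equation}\label{sobolev}
|g|_\eps\le C_N\,\eps\|g\|_{H^N_xL^2_v}\qquad\text{for every }N>d/2.
\end{equation}
Our energy functional is
\[
\cE_\eps(g)=|\pP g|_*+|g|_\eps .
\]
The microscopic part enters it only with a factor $\eps$. On a time interval $I$ we set
\begin{align*}
m_1[g](\xi)&=\sup_I\|\hat g_1(\xi)\|+\omega(\xi)\|\hat g_1(\xi)\|_{L^2(I;L^2_v)},\\
m[g](\xi)&=m_1[g](\xi)+\sup_I\|\hat g_2(\xi)\|+\frac1\eps\|\hat g_2(\xi)\|_{L^2(I;V)},\\
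\|g\|_{X_\eps(I)}&=\big|m_1[g]\big|_*+\big|m[g]\big|_\eps .
\end{align*}
The Banach space $X_\eps(I)$ consists of the real functions with finite norm such that $\hat g(\cdot,\xi)\in C(I;L^2_v)$ for a.e.\ $\xi$. They are bounded and continuous in $(t,x)$ with values in $L^2_v$. Equations are understood in the sense of distributions. The constants implicit in $\lesssim$ depend only on $d$ and the collision kernel.

\subsection{Main Theorems}
The limiting system is
\begin{equation}\label{NSF}
\begin{cases}
\p_tu+u\cdot\nabla u+\nabla p=\nu\Delta u,\qquad\nabla\cdot u=0,\\
\p_t\theta+u\cdot\nabla\theta=\kappa\Delta\theta,\\
u|_{t=0}=\mathcal Pu_0,\qquad\theta|_{t=0}=\frac35\theta_0-\frac25\rho_0 .
\end{cases}
\end{equation}
Here $\mathcal P$ is the Leray projection. With $A_{ij}=(v_iv_j-\frac13|v|^2\delta_{ij})\sqrt\mu$ and $B_i=\frac12v_i(|v|^2-5)\sqrt\mu$, the coefficients are
\[
\nu=\frac1{10}\sum_{i,j}(A_{ij},\cL^{-1}A_{ij}),\qquad
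\kappa=\frac2{15}\sum_i(B_i,\cL^{-1}B_i).
\]
We also need the sound damping coefficient $\nu_a=\frac13(2\nu+\kappa)$.

Given $w_0=(\rho_0,u_0,\theta_0)\in\dot H^\alpha(\Omega)$, let $T^*\in(0,\infty]$ be the lifespan of the Fujita-Kato solution $u$ of \eqref{NSF}. If $d=2$, then $T^*=\infty$. We call $T$ \emph{admissible} if $0<T<T^*$ or $T=T^*=\infty$. We first state the existence result and then the convergence result.

\begin{theorem}\label{thm1}
Let $w_0\in\dot H^{d/2-1}(\Omega)$ be arbitrary and let $T$ be admissible. There are $\eps_0,\delta_0,C>0$, depending on $w_0$ and $T$, with the following property. If $0<\eps\le\eps_0$ and
\begin{equation}\label{delta}
\delta_\eps:=|\pP g_{\eps,0}-w_0|_*+|g_{\eps,0}|_\eps\le\delta_0,
\end{equation}
then \eqref{BE} has a unique solution $g_\eps\in X_\eps([0,T))$, and $\|g_\eps\|_{X_\eps([0,T))}\le C$.

For $w_0=0$ one can take $T=\infty$ and $\eps_0=1$, and then $\|g_\eps\|_{X_\eps([0,\infty))}\le C\cE_\eps(g_{\eps,0})$.
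\end{theorem}

\begin{theorem}\label{thm2}
In Theorem \ref{thm1}, suppose that $\delta_\eps\to0$ as $\eps\to0$. Let $(u,\theta)$ solve \eqref{NSF} and put $W^0=(-\theta,u,\theta)$. There is an acoustic profile $Z\in C_b([0,T);\dot H^\alpha)\cap L^2(0,T;\dot H^{\alpha+1})$, depending only on $w_0$, with $Z(0)=w_0-W^0(0)$, such that the following hold for
\[
w_\eps=W^0+e^{-t\cA/\eps}Z .
\]
\begin{enumerate}
\item[(i)] As $\eps\to0$,
\begin{align*}
\pP g_\eps-w_\eps&\to0\quad\text{in }L^\infty(0,T;\dot H^{d/2-1})\cap L^4(0,T;L^{2d}),\\
(\iI-\pP)g_\eps&\to0\quad\text{in }L^2(0,T;L^\infty_xV).
\end{align*}
\item[(ii)] On $\RR^d$ one has $Z=e^{\nu_at\Delta}Z(0)$, and $\pP g_\eps\to W^0$ in $L^4(0,T;L^{2d})$. On $\TT^d$, $Z$ solves the coupled viscous Burgers equations \eqref{burgers}. In both cases $Z\equiv0$ if $Z(0)=0$.
\item[(iii)] If moreover $g_{\eps,0}$ is bounded in $\dot H^{d/2-1}_xL^2_v$, then
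\[
g_\eps-w_\eps-U_\eps(t)(\iI-\pP)g_{\eps,0}\to0\quad\text{in }L^\infty(0,T;\dot H^{d/2-1}_xL^2_v).
\]
\end{enumerate}
\end{theorem}

By \eqref{sobolev}, the theorems apply to every fixed datum in $H^N_xL^2_v$ with $N>d/2$, whatever its size. By Lemma \ref{conv} below they also apply to
\[
g_{\eps,0}=\chi_\eps w_0+\tilde g_{\eps,0},\qquad w_0\in\dot H^{d/2-1},\quad
\pP\tilde g_{\eps,0}=0,\quad\|\tilde g_{\eps,0}\|_{H^N_xL^2_v}=o(1/\eps).
\]
When $d=2$ the solutions are always global, and the convergence is uniform on $[0,\infty)$. The initial layer in (iii) can be omitted if $|(\iI-\pP)g_{\eps,0}|_*\to0$, since $U_\eps(t)$ is a contraction for this norm.

Our last theorem shows that $o(1/\eps)$ cannot be replaced by a small multiple of $1/\eps$.

\begin{theorem}\label{thm3}
There is $h\in C_c^\infty(\Omega\times\RR^3)$ with $\pP h=0$ such that the following holds for every sufficiently small $\delta>0$. For $g_{\eps,0}=\delta\eps^{-1}h$, the initial density is nonnegative and \eqref{BE} has a global solution for all $0<\eps\le1$. Although $\pP g_{\eps,0}=0$, there is no sequence $\eps\to0$ along which $\mathcal P(g_\eps,v\sqrt\mu)$ tends to zero in the sense of distributions on $(0,\infty)\times\Omega$.
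\end{theorem}

\subsection{Historical Remarks}
The incompressible limit has been studied both for renormalized solutions and for strong solutions. For the former, the program of Bardos, Golse and Levermore \cite{BGL} led to weak convergence to Leray solutions; see \cite{GSR,LM}. Strong solutions near a smooth flow can be built from truncated Hilbert expansions, as in \cite{DEL,Guo06}. This requires regular and suitably prepared data.

Without expansions, Bardos and Ukai \cite{BU} obtained the limit for small data and hard cutoff potentials by spectral analysis. Our starting point is the work of Jiang, Xu and Zhao \cite{JXZ}. They used an energy method to treat soft and non-cutoff kernels on $\RR^3$, for data that are small in $H^N_xL^2_v$ with $N\ge2$. Strong convergence for small data was proved by Briant \cite{Briant} on the torus, and by Cao and Carrapatoso \cite{CC} for non-cutoff kernels, including soft ones.

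Gallagher and Tristani \cite{GT} removed the smallness assumption for hard spheres by perturbing around the fluid solution. Their data lie in $H^N_x$ with $N>d/2$, and are well-prepared in the periodic case. Gervais \cite{Gervais} treated polynomial velocity weights, and Gervais and Lods \cite{GL} treated general collision operators with a spectral gap in the whole space.

The closest result to ours is that of Carrapatoso, Gallagher and Tristani \cite{CGT}, which reaches large fluid data in $H^{1/2}(\TT^3)$ and also covers the Landau equation. It assumes a spectral gap and well-prepared macroscopic data, truncated at frequency $\eps^{-a}$ with $a<1/4$. The microscopic data must satisfy
\[
\|\tilde g_{\eps,0}\|_{H^{1/2}_xL^2_v}+\eps^\beta\|\tilde g_{\eps,0}\|_{H^N_xL^2_v}\to0,\qquad\beta<\tfrac12,\quad N>\tfrac32 .
\]
Remark 3 of that paper suggests extensions to the whole space, with ill-prepared data there, and to very soft potentials. Theorems \ref{thm1} and \ref{thm2} give these extensions for the kernels above. They go further in two respects, which to our knowledge are new even for hard spheres. First, the exponents become $a=\beta=1$, no other condition is put on the microscopic datum, and $\beta=1$ is optimal. Second, large ill-prepared data are allowed on the torus, where sound waves do not disperse and interact nonlinearly.

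Several of our tools are borrowed. The strategy of perturbing around the fluid solution is that of \cite{GT,CGT}. Norms of the type $L^1_\xi L^\infty_tL^2_v$ come from \cite{DLSS}, and were used for this limit in \cite{CC}. Proposition \ref{energy} is a version of the macro-micro estimate of \cite{Kawashima,Guo04,JXZ,CC}. We filter the sound waves as in Schochet \cite{Schochet}. The one-dimensional structure of their resonances was exploited by Masmoudi \cite{Masmoudi} and Danchin \cite{Danchin} for isentropic fluids, and the averaged system with temperature was studied by Jiang and Levermore \cite{JL}. For the incompressible Euler limit, Saint-Raymond \cite{SR} handled sound waves and the relaxation layer by relative entropy. The effect behind Theorem \ref{thm3} is the initial slip of Grad's formal theory \cite{Grad}.

The main new step is the use of the unbalanced functional $\cE_\eps$. It rests on Proposition \ref{refined}, which compares the linear kinetic equation with a five-dimensional system without any spectral theory. For soft potentials this comparison needs decay of $\cL^{-1}A_{ij}$ and $\cL^{-1}B_i$. We deduce that decay from unweighted estimates by changing the temperature of the Maxwellian.

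We do not give convergence rates or discuss the sign of $f_\eps$ for $t>0$. We also do not cover cutoff kernels with $-3<\gamma\le-\frac32$, which appear in the statements of \cite{JXZ}. For cutoff kernels with $\gamma<-\frac32$, the $L^2_v$ trilinear estimate used there and here fails: on $L^2$-normalized functions concentrated at scale $\lambda\ll1$, the trilinear form has size $\lambda^{\gamma+3/2}$.

Section 2 treats the linear problem. In Section 3 we construct the fluid profile and prove Theorem \ref{thm1}. Section 4 contains the proofs of Theorems \ref{thm2} and \ref{thm3}.

\section{Estimates for the Linear Problem}

\subsection{Preparations}
The operator $\cL$ is symmetric and commutes with orthogonal transformations of $v$. The conservation laws give $\pP\Gamma(f,g)=0$. We use the following estimates.

\begin{proposition}\label{known}
One has
\begin{gather}
\|\langle v\rangle^{\gamma/2}g\|_{H^s}+\|\langle v\rangle^{s+\gamma/2}g\|
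\lesssim\|g\|_V\lesssim\|\langle v\rangle^{s+\gamma/2}g\|_{H^s},\label{H1}\\
\|g_2\|_V^2\lesssim(\cL g,g),\label{H2}\\
\|\Gamma(f,g)\|_{V'}\lesssim\|f\|\,\|g\|_V+\|f\|_V\|g\|,\label{H3}\\
\|\Gamma(f,g)\|_{V'}\lesssim(\|f\|+\|f\|_V)\|g\|_V.\label{H4}
\end{gather}
\end{proposition}

\begin{proof}
Without cutoff, \eqref{H1}, \eqref{H2} and \eqref{H4} follow from Proposition 2.2, Theorem 1.1 and Theorem 1.2 of \cite{AMUXY1}, and \eqref{H3} from \cite{AMUXY2}. These results are collected in \cite[Proposition 2.1]{JXZ}.

With cutoff, \eqref{H1} is trivial and \eqref{H2} is in \cite{Mouhot}. Let $E=1+|v|^2+|v_*|^2$, which is invariant under collisions. Since $2\gamma>-3$, we have $\int|v-v_*|^{2\gamma}\mu_*E^{-\gamma/2}\dd v_*\lesssim\langle v\rangle^\gamma$. Apply the Cauchy-Schwarz inequality with the weight $E^{\gamma/2}$, followed by the pre-post collisional change of variables in the gain term. This gives
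\[
|(\Gamma(f,g),h)|^2\lesssim\|h\|_V^2\iint E^{\gamma/2}|f_*|^2|g|^2\dd v_*\dd v .
\]
Now $E^{\gamma/2}\le\langle v\rangle^\gamma$ if $\gamma\le0$, and $E^{\gamma/2}\lesssim\langle v\rangle^\gamma+\langle v_*\rangle^\gamma$ if $\gamma>0$. Both \eqref{H3} and \eqref{H4} follow.
\end{proof}

In particular, $\pP$ is bounded on $V$ and on $V'$. By the Lax-Milgram theorem, $\cL$ is an isomorphism from $V\cap\ker\pP$ onto $V'\cap\ker\pP$. This defines $\cL^{-1}$.

\begin{lemma}\label{burnett}
Let $\psi$ be one of $A_{ij},B_i$, and let $\phi=\cL^{-1}\psi$. Then $e^{\beta|v|^2}\phi\in H^s$ for some $\beta>0$, and
\begin{equation}\label{H5}
|(\Gamma(f,g),\phi)|\lesssim\|f\|_V\|g\|_V\qquad(f,g\in V\cap L^2_v).
\end{equation}
\end{lemma}

\begin{proof}
Let $J_\lambda f(v)=e^{(1-\lambda^2)|v|^2/4}f(\lambda v)$, so that $\sqrt\mu J_\lambda f=(\sqrt\mu f)(\lambda\,\cdot)$. For $\lambda>1$, \eqref{H1} shows that $J_\lambda$ is bounded from $V$ into $V\cap L^2_v$. The homogeneity of the kernel gives
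\begin{equation}\label{dilation}
\Gamma(J_\lambda f,J_\lambda g)=\lambda^{-3-\gamma}J_\lambda\Gamma(f,g).
\end{equation}
By \eqref{H4} and approximation, this holds in the sense of distributions for $f\in V\cap L^2_v$ and $g\in V$. (The density of $\cS$ in $V\cap L^2_v$ is checked at the start of the next subsection.)

As $\lambda\downarrow1$, $J_\lambda^{-1}\sqrt\mu\to\sqrt\mu$ in $\cS$. By \eqref{H4}, the operator $-2\Gamma(J_\lambda^{-1}\sqrt\mu,\cdot)$ from $V\cap\ker\pP$ to $V'\cap\ker\pP$ therefore converges in norm to $\cL$. Fix $1<\lambda<\sqrt2$ for which it is invertible. The function $J_\lambda^{-1}\psi$ lies in $\cS$. It is orthogonal to $\cN$, because dilations preserve the span of $1,v,|v|^2$. Hence there is $g\in V$ with
\[
-2\Gamma(J_\lambda^{-1}\sqrt\mu,g)=J_\lambda^{-1}\psi .
\]
By \eqref{dilation}, $\cL J_\lambda g=\lambda^{-3-\gamma}\psi$. Thus $\phi=\lambda^{3+\gamma}(\iI-\pP)J_\lambda g$, and \eqref{H1} gives the decay.

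Now choose $\lambda>1$ again, so close to $1$ that $\tilde\phi(v)=e^{(\lambda^2-1)|v|^2/4}\phi(\lambda v)$ belongs to $V$. Then \eqref{dilation} yields
\[
(\Gamma(f,g),\phi)=\lambda^{6+\gamma}(\Gamma(J_\lambda f,J_\lambda g),\tilde\phi),
\]
and \eqref{H5} follows from \eqref{H3}.
\end{proof}

We next record some algebra on $\cN$. For a unit vector $n$ and $w=(\rho,u,\theta)$, let
\begin{align*}
\Lambda_nw&=\pP(v\cdot n)w=\big(n\cdot u,\ (\rho+\theta)n,\ \tfrac23n\cdot u\big),\\
C_nw&=(\iI-\pP)(v\cdot n)w=\sum_{i,j}A_{ij}n_iu_j+\theta\,B\cdot n,
\end{align*}
and put $\Phi_n=\cL^{-1}C_n$ and $D_n=\Phi_n^*C_n$. The adjoints $C_n^*$ and $\Phi_n^*$ take values in $\cN$. By Lemma \ref{burnett} they are bounded on $L^2_v$, $V$ and $V'$, and $C_n^*(v\cdot n)$, $\Phi_n^*(v\cdot n)$ are bounded on $V$. Isotropy gives
\begin{equation}\label{CD}
\begin{aligned}
\|C_nw\|^2&=|u|^2+\tfrac13|n\cdot u|^2+\tfrac52|\theta|^2,\\
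(D_nw,w)&=\nu\big(|u|^2+\tfrac13|n\cdot u|^2\big)+\tfrac52\kappa|\theta|^2 .
\end{aligned}
\end{equation}

The symmetric map $\Lambda_n$ has the eigenvalues $jc$, where $j\in\{-1,0,1\}$ and $c=\sqrt{5/3}$. Let $\Pi_j$ be its spectral projections. The range of $\Pi_{\pm1}$ is spanned by $e(\pm n)$, and
\[
e(n)=\sqrt{\tfrac3{10}}\,\big(1,cn,\tfrac23\big),\qquad
\Pi_0w=\big(\tfrac25\rho-\tfrac35\theta,\ u-(n\cdot u)n,\ \tfrac35\theta-\tfrac25\rho\big).
\]
By \eqref{CD}, the map $\bar D_n=\sum_j\Pi_jD_n\Pi_j$ acts as $\nu$ on transverse velocities, as $\kappa$ on $(-1,0,1)$, and as $\nu_a$ on $e(\pm n)$. It is positive definite and commutes with $\Lambda_n$. Moreover,
\begin{equation}\label{commutator}
D_n-\bar D_n=\Lambda_nG_n-G_n\Lambda_n,\qquad
G_n=\sum_{j\ne j'}\frac{\Pi_jD_n\Pi_{j'}}{c(j-j')}.
\end{equation}

Since $\mathcal Q$ vanishes on Maxwellians, one has the classical identity (see \cite{BGL})
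\begin{equation}\label{BGLid}
\Gamma(w,w')=\tfrac12\cL\big(ww'/\sqrt\mu\big)\qquad(w,w'\in\cN).
\end{equation}
Hence the symmetric bilinear map $F_n(w,w')=\Phi_n^*\Gamma(w,w')$ equals $\frac12C_n^*(ww'/\sqrt\mu)$. Computing Gaussian moments, we find
\begin{equation}\label{flux}
F_n(w,w)=\big(0,\ (n\cdot u)u-\tfrac13(u\cdot u)n,\ \tfrac53\theta\,n\cdot u\big).
\end{equation}

\subsection{Energy Estimate}
Fix a frequency $\xi$. Write $k=|\xi|$ and $n=\xi/k$, and omit the index $n$. On $I=[t_0,t_1)$, with $t_1\le\infty$, consider
\begin{equation}\label{lin}
\p_ty+\frac i\eps(v\cdot\xi)y+\frac1{\eps^2}\cL y=\frac1\eps S,\qquad y(t_0)=y^0\in L^2_v,
\end{equation}
where $S\in L^2(I;V')$ and $\pP S=0$. If $\xi=0$ we assume $\pP y^0=0$, so that $y_1\equiv0$. The quantities $m_1[y]$ and $m[y]$ are defined as before, with $y$ in place of $\hat g(\xi)$.

We first justify the energy identity without velocity weights. Let $\varphi_R(v)=\varphi(v/R)$ for $R\ge1$, where $\varphi\in C_c^\infty$ is radial, $0\le\varphi\le1$, and $\varphi=1$ near $0$. Then
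\[
\int b\,|\varphi_R'-\varphi_R|^2\dd\sigma\lesssim|v-v_*|^{2s}.
\]
With \eqref{H1}, this gives $\|\varphi_Rg\|_V\lesssim\|g\|_V$. Hence $\varphi_Rg\to g$ in $V$ for every $g\in V$. Mollifying $\varphi_Rg\in H^s$ shows that $\cS$ is dense in $V\cap L^2_v$.

Suppose that, on a bounded time interval, $y\in L^\infty_tL^2_v\cap L^2_tV$ and $\p_ty+i\eps^{-1}(v\cdot\xi)y=H\in L^2_tV'$. Then $\varphi_Ry\in L^2_tH^s\cap H^1_tH^{-s}$, so $\ddt\|\varphi_Ry\|^2=2\re(H,\varphi_R^2y)$. Letting $R\to\infty$ gives
\begin{equation}\label{identity}
\ddt\|y\|^2=2\re(H,y).
\end{equation}
Since $y$ is weakly continuous, it follows that $y\in C_tL^2_v$.

\begin{proposition}\label{energy}
Problem \eqref{lin} has a unique solution in $C(I;L^2_v)\cap L^2_{\rm loc}(I;V)$, and
\begin{equation}\label{energyest}
m[y]\lesssim R_0:=\|y^0\|+\|S\|_{L^2(I;V')}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Microscopic estimate.} Since $(S,y)=(S,y_2)$, \eqref{identity} and \eqref{H2} give
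\begin{equation}\label{micro}
\sup_I\|y\|+\frac1\eps\|y_2\|_{L^2(I;V)}\lesssim R_0.
\end{equation}
This proves uniqueness. For existence, replace $v\cdot\xi$ by $\varphi_Rv\cdot\xi$ and apply Lions' theorem on variational evolution equations, with form domain $V\cap L^2_v$. The bound \eqref{micro} holds uniformly in $R$, and a weak limit solves \eqref{lin}.

\textbf{Macroscopic estimate.} Let $k\neq0$ and $y_1=(\rho,u,\theta)$. The local conservation laws read
\begin{equation}\label{cons}
\p_ty_1=-\frac{ik}\eps(\Lambda y_1+C^*y_2).
\end{equation}
Applying $C^*$ to \eqref{lin} and using $1+(\eps k)^{-1}=(\eps\omega)^{-1}$, we also get
\[
\frac\eps k\p_tC^*y_2=-iC^*Cy_1+O(q),\qquad q=\frac{\|y_2\|_V}{\eps\omega}+\frac{\|S\|_{V'}}k .
\]
As $\|y_2\|_V\le q$, these equations imply
\begin{align*}
\frac\eps k\ddt\re(C^*y_2,iy_1)&=-\|Cy_1\|^2+O(q\|y_1\|+q^2),\\
\frac\eps k\ddt\re\big((n\cdot u)\,\overline{i\rho}\big)&=-|\rho|^2-\re(\theta\bar\rho)+|n\cdot u|^2+O(q\|y_1\|).
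\end{align*}
Add a small fixed multiple of the second identity to the first, and use \eqref{CD}. We obtain a function $\Theta$ with $|\Theta|\lesssim\|y\|^2$ and a constant $c_0>0$ such that
\[
\frac\eps k\ddt\Theta+c_0\|y_1\|^2\lesssim q^2 .
\]
Multiply by $\omega^2$ and integrate in time. Since $\omega\le k$ and $\eps\omega\le1$, \eqref{micro} gives $\omega\|y_1\|_{L^2_t}\lesssim R_0$.
\end{proof}

\subsection{Refined Macroscopic Estimate}
We compare $y_1$ with the solution $p(t)\in\cN$ of
\begin{equation}\label{ode}
\p_tp+\frac{ik}\eps\Lambda p+k^2\bar Dp=-ik\Phi^*S,\qquad p(t_0)=\pP y^0 .
\end{equation}
The propagator of this system has norm at most $e^{-\min(\nu,\kappa)k^2t}$. If its right-hand side is written as $k(H+H')$, Young's inequality therefore gives
\begin{equation}\label{odeest}
\sup_I\|p\|+k\|p\|_{L^2_t}\lesssim\|p(t_0)\|+\|H\|_{L^2_t}+k\|H'\|_{L^1_t}.
\end{equation}

\begin{proposition}\label{refined}
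If $0<\eps k\le1$, then $m_1[y_1-p]\lesssim\eps kR_0$.
\end{proposition}

\begin{proof}
By Lemma \ref{burnett} we may apply $\Phi^*$ to \eqref{lin}. Since $\Phi^*\cL=C^*$,
\[
\p_t\Phi^*y_2=-\frac{ik}\eps\big(Dy_1+\Phi^*(v\cdot n)y_2\big)-\frac1{\eps^2}C^*y_2+\frac1\eps\Phi^*S.
\]
Introduce the corrected fluid variable
\begin{equation}\label{corrected}
\tilde y=y_1-i\eps k(\Phi^*y_2+Gy_1).
\end{equation}
In its time derivative the two singular terms containing $C^*y_2$ cancel. Using \eqref{cons} and \eqref{commutator}, we find
\begin{equation}\label{tilde}
\p_t\tilde y+\frac{ik}\eps\Lambda\tilde y+k^2\bar D\tilde y=-ik\Phi^*S+r,
\end{equation}
where
\begin{equation}\label{r}
r=k^2\big(\Lambda\Phi^*-\Phi^*(v\cdot n)-GC^*\big)y_2-i\eps k^3\bar D(\Phi^*y_2+Gy_1).
\end{equation}
Here $k\le2\omega$, so \eqref{energyest} gives
\[
\frac1k\|r\|_{L^2_t}\lesssim k\|y_2\|_{L^2_tV}+\eps k^2\|y_1\|_{L^2_t}\lesssim\eps kR_0,
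\qquad m_1[\tilde y-y_1]\lesssim\eps kR_0 .
\]
It remains to apply \eqref{odeest} to $\tilde y-p$.
\end{proof}

We return to functions of $x$. For a source $S(t,x,v)$ with $\pP S=0$, define
\begin{align*}
N[S](\xi)&=\|\hat S(\xi)\|_{L^2(I;V')},\\
N_1[S](\xi)&=\inf\big\{\|H\|_{L^2(I)}+\omega(\xi)\|H'\|_{L^1(I)}:\ \Phi_n^*\hat S(\xi)=H+H'\big\},\\
\|S\|_{Y_\eps(I)}&=\big|N_1[S]\big|_*+\big|N[S]\big|_\eps,
\end{align*}
with $N_1[S](0)=0$. Note that $N_1[S]\lesssim N[S]$. Let $y=U_\eps y^0+\Psi_\eps S$ be the function whose Fourier transform solves \eqref{lin} with datum $\hat y^0$ and source $\hat S$. Then
\begin{equation}\label{pointwise}
\begin{aligned}
m[y]&\lesssim\|\hat y^0\|+N[S],\\
m_1[y]&\lesssim\|\pP\hat y^0\|+N_1[S]+\eps\omega\big(\|\hat y^0\|+N[S]\big).
\end{aligned}
\end{equation}
For $\eps k\le1$ the second line follows from Proposition \ref{refined} and \eqref{odeest}. For $\eps k>1$ it follows from the first line, because $\eps\omega>\frac12$. Taking norms in $\xi$, we obtain
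\begin{equation}\label{mainlin}
\|U_\eps y^0+\Psi_\eps S\|_{X_\eps(I)}\le C_0\big(\cE_\eps(y^0)+\|S\|_{Y_\eps(I)}\big),
\end{equation}
with $C_0$ independent of $\eps$ and $I$.

\section{Uniform Estimates and Large Solutions}

\subsection{Nonlinear Estimates}
In convolutions we write $\zeta=\xi-\eta$. Let
\[
\cK(a,a')(\xi)=\int\frac{a(\eta)a'(\zeta)}{[\eta]+[\zeta]}\dd\eta .
\]
We use the Sobolev product law (see \cite[Chapter 2]{BCD}), which holds on both domains. For $s_1,s_2<d/2$ with $s_1+s_2>0$, it states that
\begin{equation}\label{product}
\|[\xi]^{s_1+s_2-d/2}(a*a')\|_{L^2}\le C_{s_1,s_2}\|[\xi]^{s_1}a\|_{L^2}\|[\xi]^{s_2}a'\|_{L^2}.
\end{equation}
If $\varrho$ is a nondecreasing function of $[\xi]$ with $\varrho(2r)\le4\varrho(r)$, Young's inequality gives
\begin{equation}\label{young}
\|\varrho\,(a*a')\|_{L^2}\lesssim\|\varrho a\|_{L^2}\|a'\|_{L^1}+\|a\|_{L^1}\|\varrho a'\|_{L^2}.
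\end{equation}

\begin{lemma}\label{conv}
For $a,a'\ge0$ and $R>0$,
\begin{gather}
\int_{[\xi]\le R}a\dd\xi\lesssim R|a|_*,\label{c1}\\
|\cK(a,a')|_*\lesssim|a|_*|a'|_*,\qquad
\|\cK(a,a')\|_{L^1}\lesssim|a|_*\|a'\|_{L^1}+\|a\|_{L^1}|a'|_*,\label{c2}\\
|\eps\,a*a'|_\eps\lesssim|a|_\eps|a'|_\eps,\qquad
|\eps\,a*a'|_*\lesssim(|a|_*+|a|_\eps)|a'|_\eps.\label{c3}
\end{gather}
If $a$ is supported in $[\xi]\le2/\eps$, then $|a|_\eps\lesssim|a|_*$. If $a$ is fixed and $|a|_*<\infty$, then $|\chi_\eps a|_\eps\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Estimate \eqref{c1} is the Cauchy-Schwarz inequality. It implies $|a|_\eps\lesssim\eps R|a|_*$ for $a$ supported in $[\xi]\le R$. This proves the first of the two final assertions. The second follows by splitting $\chi_\eps a$ at $[\xi]=\eps^{-1/2}$.

For the first part of \eqref{c2}, use $[\eta]+[\zeta]\ge[\eta]^{1/2}[\zeta]^{1/2}$ and \eqref{product} with $s_1=s_2=\alpha+\frac12$. For the second part, integrate first in the smaller of the two frequencies and use \eqref{c1}.

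The first part of \eqref{c3} follows from \eqref{young} with $\varrho=[\xi]^\alpha\omega$. In the second part, the region $[\zeta]\le[\eta]$ contributes $\lesssim|a|_*\,\eps\|a'\|_{L^1}$. In the region $[\eta]<[\zeta]$, write $\eps a'=(\eps+[\zeta]^{-1})a''$ with $a''=\eps\omega a'$. This region contributes $\lesssim\eps\|a\|_{L^1}|a''|_*+|\cK(a,a'')|_*$. We conclude by \eqref{c2}, since $|a''|_*\le|a'|_\eps$.
\end{proof}

\begin{lemma}\label{bilinear}
There is $C_1$, independent of $\eps$ and $I$, such that
\[
\|\Gamma(f,g)\|_{Y_\eps(I)}\le C_1\|f\|_{X_\eps(I)}\|g\|_{X_\eps(I)}.
\]
Moreover,
\begin{equation}\label{Nbound}
N[\Gamma(f,g)]\lesssim\cK(m_1[f],m_1[g])+\eps\,m[f]*m[g].
\end{equation}
\end{lemma}

\begin{proof}
The Fourier transform of $\Gamma(f,g)$ is $\int\Gamma(\hat f(\eta),\hat g(\zeta))\dd\eta$. We decompose both arguments and use Minkowski's inequality.

\textbf{Two macroscopic factors.} Put the factor with the larger frequency in $L^2_t$ and the other in $L^\infty_t$. Since $1/\omega=\eps+1/[\xi]$,
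\[
N[\Gamma(f_1,g_1)]\lesssim\cK(m_1[f],m_1[g])+\eps\,m_1[f]*m_1[g].
\]

\textbf{One microscopic factor.} By \eqref{H4},
\[
N[\Gamma(f_1,g_2)]\lesssim\eps\,m_1[f]*m[g],\qquad N[\Gamma(f_2,g_1)]\lesssim\eps\,m_1[g]*m[f].
\]
In these two cases Lemma \ref{conv} bounds both $|N|_*$ and $|N|_\eps$ by a multiple of $\|f\|_{X_\eps}\|g\|_{X_\eps}$, and we use $N_1\lesssim N$.

\textbf{Two microscopic factors.} Use \eqref{H3} in $L^2_t$ and \eqref{H5} in $L^1_t$. They give
\[
N[\Gamma(f_2,g_2)]\lesssim\eps\,m[f]*m[g],\qquad
N_1[\Gamma(f_2,g_2)]\lesssim\eps\omega\,\big(\eps\,m[f]*m[g]\big).
\]
Thanks to the extra factor $\eps\omega$, the $Y_\eps$ norm is $\lesssim|\eps\,m[f]*m[g]|_\eps$. The first part of \eqref{c3} finishes the proof.
\end{proof}

\subsection{The Averaged System}
Write $\Pi_j(\xi)$ for the projections associated with $n=\xi/|\xi|$. For $\cN$-valued functions $W,W'$ define $\cR(W,W')$ by
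\begin{equation}\label{R}
\widehat{\cR(W,W')}(\xi)=i|\xi|\sum_{j,j',j''}\ \int\limits_{j|\xi|=j'|\eta|+j''|\zeta|}
\Pi_j(\xi)F_n\big(\Pi_{j'}(\eta)\hat W(\eta),\Pi_{j''}(\zeta)\hat W'(\zeta)\big)\dd\eta .
\end{equation}
The measure is still the Lebesgue or counting measure, restricted to the resonant set. Only nonzero $\xi,\eta,\zeta$ contribute. The operator $\cR$ is symmetric, and it preserves real functions because $\Pi_j(-\xi)=\Pi_{-j}(\xi)$. The averaged system is
\begin{equation}\label{avg}
\p_t\hat W+|\xi|^2\bar D_n\hat W+\widehat{\cR(W,W)}=0,\qquad W(0)=w_0 .
\end{equation}

\begin{proposition}\label{profile}
For admissible $T$, \eqref{avg} has a solution on $[0,T)$ such that
\begin{equation}\label{M}
M(\xi):=\sup_{[0,T)}\|\hat W(\xi)\|+|\xi|\,\|\hat W(\xi)\|_{L^2(0,T)}
\quad\text{satisfies}\quad|M|_*<\infty .
\end{equation}
Moreover $\Pi_0W$ is the function $W^0$ of Theorem \ref{thm2}. The remainder $Z=W-W^0$ solves $\p_tZ=\nu_a\Delta Z$ on $\RR^d$ and \eqref{burgers} on $\TT^d$, and it vanishes if $Z(0)=0$.
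\end{proposition}

\begin{proof}
In this proof $\|\cdot\|_r$ is the $\dot H^r$ norm. By \eqref{product},
\begin{equation}\label{Rest}
\|\cR(W,W')\|_{r-1}\lesssim\|W\|_{\alpha+1/2}\|W'\|_{r+1/2},\qquad r\in\{0,\alpha\}.
\end{equation}
The Fujita-Kato iteration in $L^4_t\dot H^{\alpha+1/2}$ (see \cite[Chapter 5]{BCD}) uses only this bound with $r=\alpha$ and the heat estimate. It gives a unique maximal solution, which lies locally in $C_t\dot H^\alpha\cap L^2_t\dot H^{\alpha+1}$. The solution continues as long as its norm in $L^\infty_t\dot H^\alpha\cap L^2_t\dot H^{\alpha+1}$ stays finite. It suffices to bound this norm on $[0,T)$. Indeed, \eqref{Rest} then gives $\cR(W,W)\in L^2(0,T;\dot H^{\alpha-1})$, and \eqref{odeest} at each frequency gives \eqref{M}.

\textbf{(a) The incompressible part.} Consider the terms of \eqref{R} with $j=0$. There is no resonance when exactly one of $j',j''$ vanishes. If neither vanishes, then $j''=-j'$ and $|\eta|=|\zeta|$. The arguments of $F_n$ are then multiples of $e(n')$ and $e(n'')$, where $n'=j'\eta/|\eta|$ and $n''=j''\zeta/|\zeta|$. Here $n'-n''$ is parallel to $n$, and $n\cdot(n'+n'')=0$. By the polarized form of \eqref{flux}, $F_n(e(n'),e(n''))$ has zero density, zero temperature, and a velocity parallel to $n$. It is annihilated by $\Pi_0$.

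Only $j'=j''=0$ remains. By \eqref{flux}, $\Pi_0W=(-\theta,u,\theta)$ solves \eqref{NSF}. For admissible $T$,
\[
u\in L^\infty(0,T;\dot H^\alpha)\cap L^2(0,T;\dot H^{\alpha+1}).
\]
For finite $T$ this is the definition of $T^*$. For $T=\infty$ and $d=2$ it is the energy identity. On $\TT^3$ the energy identity makes $\|u(t)\|_{1/2}$ small at some time, after which the small data theory applies. On $\RR^3$ it is the theorem of Gallagher, Iftimie and Planchon that every global Fujita-Kato solution tends to zero in $\dot H^{1/2}$ and belongs to $L^2(0,\infty;\dot H^{3/2})$; see \cite{GIP} and \cite[Chapter 5]{BCD}.

For the temperature, \eqref{product} and interpolation give
\[
\ddt\|\theta\|_\alpha^2+2\kappa\|\theta\|_{\alpha+1}^2
\lesssim\|u\|_{\alpha+1/2}\|\theta\|_\alpha^{1/2}\|\theta\|_{\alpha+1}^{3/2}.
\]
Since $\|u\|_{\alpha+1/2}^4\in L^1(0,T)$, the Young and Gronwall inequalities bound $\theta$ in the same space as $u$. In particular $\|W^0\|^4_{\alpha+1/2}\in L^1(0,T)$.

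\textbf{(b) The acoustic part on $\RR^d$.} Let $\xi\ne0$ and $(j,j',j'')\neq(0,0,0)$. The resonant set of $\eta$ lies in a line, a sphere or a hyperplane, so it has measure zero. Hence $\p_tZ=\nu_a\Delta Z$, and the bound is immediate.

\textbf{(c) The acoustic part on $\TT^d$.} There is an orthogonal decomposition $Z=\sum_nz_n(t,x)e(n)$. Here $n$ runs over the directions $\xi/|\xi|$ with $\xi\in\ZZ^d\setminus\{0\}$, and $z_n$ is real with spectrum in $\RR n\setminus\{0\}$.

Suppose that $j,j',j''$ are all nonzero. Squaring the resonance relation shows that it is equivalent to $j\xi/|\xi|=j'\eta/|\eta|=j''\zeta/|\zeta|$. By \eqref{flux}, $(F_n(e(n),e(n)),e(n))=\sqrt2/3$. Therefore
\begin{equation}\label{burgers}
\begin{gathered}
\p_tZ-\nu_a\Delta Z+\cR(Z,Z)+2\cR(W^0,Z)=0,\\
\cR(Z,Z)=\frac{\sqrt2}3\sum_nn\cdot\nabla(z_n^2)\,e(n).
\end{gathered}
\end{equation}
In particular $\cR(Z,Z)$ is orthogonal to $Z$ in $L^2$. Using \eqref{Rest} with $r=0$, we get
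\[
\ddt\|Z\|_0^2+\nu_a\|Z\|_1^2\lesssim\|W^0\|_{\alpha+1/2}^4\|Z\|_0^2.
\]
This bounds $Z$ in $L^\infty_tL^2\cap L^2_t\dot H^1$, and shows that $Z=0$ if $Z(0)=0$. It settles the case $d=2$.

Let $d=3$. The sum of $|\xi|^{-2}$ over the nonzero lattice points of a line through the origin is at most $\pi^2/3$. Hence $\|\hat z_n\|_{\ell^1}\lesssim\|z_n\|_1$, uniformly in $n$. By \eqref{young},
\[
\|\cR(Z,Z)\|_{-1/2}^2\lesssim\sum_n\|z_n\|_1^2\|z_n\|_{1/2}^2\lesssim\|Z\|_1^2\|Z\|_{1/2}^2 .
\]
Together with \eqref{Rest}, this gives
\[
\ddt\|Z\|_{1/2}^2+\nu_a\|Z\|_{3/2}^2\lesssim\big(\|W^0\|_1^4+\|Z\|_1^2\big)\|Z\|_{1/2}^2 .
\]
The coefficient is already known to be integrable in time, so Gronwall's inequality applies.
\end{proof}

\subsection{The Approximate Solution}
From now on $X_\eps$ and $Y_\eps$ refer to $[0,T)$, unless another interval is shown. Put
\[
w_\eps=e^{-t\cA/\eps}W,\qquad\bar w_\eps=\chi_\eps w_\eps,\qquad
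y_\eps=U_\eps w_0+\Psi_\eps\Gamma(w_\eps,w_\eps).
\]
The last function is defined frequency by frequency. Since $\|\hat w_\eps\|=\|\hat W\|$, we have $m[w_\eps]\le M$ and $N[\Gamma(w_\eps,w_\eps)]\lesssim\cK(M,M)$. By \eqref{pointwise} and \eqref{c2},
\begin{equation}\label{M1}
m[w_\eps]+m[y_\eps]\lesssim M_1:=M+\cK(M,M),\qquad|M_1|_*<\infty .
\end{equation}
The majorant $M_1$ does not depend on $\eps$. By Lemma \ref{conv} we also have $\|\bar w_\eps\|_{X_\eps}\lesssim|M|_*$.

\begin{lemma}\label{consistency}
As $\eps\to0$, $|m_1[y_\eps-w_\eps]|_*\to0$. The residual
\[
h_\eps^0=U_\eps g_{\eps,0}+\Psi_\eps\Gamma(\bar w_\eps,\bar w_\eps)-\bar w_\eps
\]
satisfies $\|h^0_\eps\|_{X_\eps}\le C_0\delta_\eps+o(1)$, where $o(1)$ does not depend on $g_{\eps,0}$.
\end{lemma}

\begin{proof}
For the first assertion, \eqref{M1} and dominated convergence allow us to fix $\xi\neq0$ with $M_1(\xi)<\infty$. Let $p_\eps$ solve \eqref{ode} with datum $\hat w_0(\xi)$ and with $S$ equal to the Fourier transform of $\Gamma(w_\eps,w_\eps)$ at $\xi$. By Proposition \ref{refined}, it suffices to show that
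\[
q_\eps=e^{ikt\Lambda/\eps}p_\eps-\hat W(\xi)\to0\quad\text{in }L^\infty(0,T)\cap L^2(0,T).
\]
Subtracting \eqref{avg} removes the resonant terms, so $q_\eps(0)=0$ and
\[
\p_tq_\eps+k^2\bar Dq_\eps=\sum_{j,j',j''}\int_{\lambda\ne0}e^{i\lambda t/\eps}H_{jj'j''}(t,\eta)\dd\eta,
\qquad\lambda=c\big(j|\xi|-j'|\eta|-j''|\zeta|\big).
\]
Here $H_{jj'j''}$ is $-ik$ times the integrand in \eqref{R} with $W'=W$. It is independent of $\eps$, and
\[
\int\|H_{jj'j''}(\cdot,\eta)\|_{L^2_t}\dd\eta\lesssim k\,\cK(M,M)(\xi)<\infty .
\]
By \eqref{odeest} and dominated convergence in $\eta$, it is enough to treat a single source $e^{i\lambda t/\eps}H(t)$ with $\lambda\neq0$. By density we may take $H\in C_c^1(0,T)$. If $q$ is the corresponding solution, then $q-\frac\eps{i\lambda}e^{i\lambda t/\eps}H$ solves the same equation with a source that is $O(\eps)$ in $L^2_t$. Hence $q\to0$, and the first assertion follows.

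For the second assertion, write
\[
h_\eps^0=U_\eps(g_{\eps,0}-\chi_\eps w_0)+\chi_\eps(y_\eps-w_\eps)+\Psi_\eps S_\eps,\qquad
S_\eps=\Gamma(\bar w_\eps,\bar w_\eps)-\chi_\eps\Gamma(w_\eps,w_\eps).
\]
By Lemma \ref{conv}, $\cE_\eps(g_{\eps,0}-\chi_\eps w_0)\le\delta_\eps+o(1)$, and
\[
\|\chi_\eps(y_\eps-w_\eps)\|_{X_\eps}\lesssim|m_1[y_\eps-w_\eps]|_*+|\chi_\eps M_1|_\eps\to0.
\]
Finally, $\hat S_\eps$ is supported in $[\xi]\le2/\eps$, and
\[
N[S_\eps]\lesssim\cK\big((1-\chi_\eps)M,M\big)+(1-\chi_\eps)\cK(M,M).
\]
Thus $\|S_\eps\|_{Y_\eps}\lesssim|N[S_\eps]|_*\to0$. We conclude by \eqref{mainlin}.
\end{proof}

The profile $\bar w_\eps$ is not small. Its effect on a perturbation is nevertheless small on each of finitely many time intervals.

\begin{lemma}\label{splitting}
For each $\delta>0$ there are $\eps_1>0$ and a finite partition of $[0,T)$ into intervals $I_l=[t_l,t_{l+1})$ such that, for all $\eps\le\eps_1$, all $l$ and all intervals $I\subset I_l$,
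\[
\|\Gamma(\bar w_\eps,h)\|_{Y_\eps(I)}\le\delta\|h\|_{X_\eps(I)}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal C_R=\{1/R\le|\xi|\le R\}$ and $\eps\le1/R$. Let $w^\flat$ be the part of $\bar w_\eps$ with frequencies in $\mathcal C_R$. Then $\|\bar w_\eps-w^\flat\|_{X_\eps}\lesssim|(1-\mathbf 1_{\mathcal C_R})M|_*$. By Lemma \ref{bilinear} we can fix $R$ so that $\bar w_\eps-w^\flat$ contributes at most $\frac\delta2\|h\|_{X_\eps(I)}$.

Put $a=\mathbf 1_{\mathcal C_R}M$ and $a_I=\mathbf 1_{\mathcal C_R}\|\hat W\|_{L^2(I)}$. On $I$, \eqref{H4} gives
\begin{align*}
N[\Gamma(w^\flat,h)]&\lesssim a_I*m[h]+\eps\,a*m[h],\\
N_1[\Gamma(w^\flat,h)]&\lesssim a_I*m_1[h]+\eps\omega\,(a_I*m[h]).
\end{align*}
In the second line the term containing $h_2$ has been placed in $L^1_t$. We have $|a|_\eps\le C_R\eps\|a\|_{L^2}$, and likewise for $a_I$. Splitting $m_1[h]$ at $[\zeta]=R$ and using Young's inequality and \eqref{c1}, we also get
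\[
|a_I*m_1[h]|_*\le C_R\|a_I\|_{L^2}|m_1[h]|_* .
\]
With the first part of \eqref{c3}, these bounds yield
\[
\|\Gamma(w^\flat,h)\|_{Y_\eps(I)}\le C_R\big(\|a_I\|_{L^2}+\eps\|a\|_{L^2}\big)\|h\|_{X_\eps(I)}.
\]
By \eqref{M}, $\int_0^T\int_{\mathcal C_R}\|\hat W\|^2\dd\xi\dd t$ is finite, also when $T=\infty$. A finite partition therefore makes every $C_R\|a_{I_l}\|_{L^2}$ at most $\delta/4$. It remains to take $\eps_1$ small.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
The function $g_\eps=\bar w_\eps+h$ solves \eqref{BE} if and only if
\begin{equation}\label{fixed}
h-\mathcal T_\eps h=h_\eps^0+\Psi_\eps\Gamma(h,h),\qquad
\mathcal T_\eps h=2\Psi_\eps\Gamma(\bar w_\eps,h).
\end{equation}
Take the partition of Lemma \ref{splitting} with $\delta=1/(4C_0)$, and let $\eps\le\eps_1$.

\textbf{The linearized problem.} Suppose that $h-\tau\mathcal T_\eps h=f$ in $X_\eps$, with $0\le\tau\le1$. Then $z=h-f$ solves the linear problem with zero datum and source $2\tau\Gamma(\bar w_\eps,z+f)$. By \eqref{mainlin},
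\[
\|z\|_{X_\eps(I_l)}\le C_0\cE_\eps(z(t_l))+\tfrac12\big(\|z\|_{X_\eps(I_l)}+\|f\|_{X_\eps}\big).
\]
Also $\cE_\eps(z(t_{l+1}))\le\|z\|_{X_\eps(I_l)}$. Induction on $l$ and summation give $\|h\|_{X_\eps}\le C_2\|f\|_{X_\eps}$, where $C_2$ depends only on $C_0$ and the number of intervals. By the method of continuity in $\tau$, the operator $\mathrm{Id}-\mathcal T_\eps$ is invertible on $X_\eps$, and its inverse has norm at most $C_2$.

\textbf{Existence.} By Lemma \ref{consistency}, we can choose $\delta_0$ and $\eps_0$ so that $16C_0C_1C_2^2\|h^0_\eps\|_{X_\eps}\le1$. By \eqref{mainlin} and Lemma \ref{bilinear}, the map
\[
h\mapsto(\mathrm{Id}-\mathcal T_\eps)^{-1}\big(h_\eps^0+\Psi_\eps\Gamma(h,h)\big)
\]
is then a contraction of the closed ball of radius $2C_2\|h_\eps^0\|_{X_\eps}$. Its fixed point $h_\eps=g_\eps-\bar w_\eps$ solves \eqref{fixed} and satisfies
\begin{equation}\label{error}
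\|h_\eps\|_{X_\eps}\le2C_0C_2\delta_\eps+o(1),\qquad 2C_0C_1\|h_\eps\|_{X_\eps}\le\tfrac14 .
\end{equation}
This also gives the uniform bound on $g_\eps$.

\textbf{Uniqueness.} Let $g_\eps+z$ be another solution in $X_\eps$, and suppose that $z(t')=0$ for some $t'<T$. For small $\tau>0$, the interval $I=[t',t'+\tau)$ lies in one $I_l$. The source in the equation for $z$ is $2\Gamma(\bar w_\eps+h_\eps,z)+\Gamma(z,z)$. Hence
\[
\|z\|_{X_\eps(I)}\le\big(\tfrac34+C_0C_1\|z\|_{X_\eps(I)}\big)\|z\|_{X_\eps(I)}.
\]
By dominated convergence, $\|z\|_{X_\eps(I)}\to0$ as $\tau\to0$. So $z=0$ on $I$ for small $\tau$, and by continuity $z=0$ on $[0,T)$.

If $w_0=0$, then $\mathcal T_\eps=0$, $h_\eps^0=U_\eps g_{\eps,0}$ and $\delta_\eps=\cE_\eps(g_{\eps,0})$. The term $o(1)$ is absent, and the argument works for every $\eps\le1$ with $T=\infty$. \qed

\section{Limit to the Incompressible Navier-Stokes-Fourier Equations}

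\subsection{Convergence of the Fluid Variables}
We prove (i) and (ii) of Theorem \ref{thm2}. By \eqref{error}, $\|h_\eps\|_{X_\eps}\to0$. Since $(\iI-\pP)g_\eps=(\iI-\pP)h_\eps$,
\[
\|(\iI-\pP)g_\eps\|_{L^2_tL^\infty_xV}\le\eps\|m[h_\eps]\|_{L^1}\to0 .
\]
For the macroscopic part, write
\[
\pP g_\eps-w_\eps=\chi_\eps\pP h_\eps-(1-\chi_\eps)w_\eps+(1-\chi_\eps)\pP h_\eps .
\]
All three terms tend to zero in $L^\infty_t\dot H^\alpha$. The first two also tend to zero in $L^2_t\dot H^{\alpha+1}$, and hence in $L^4_t\dot H^{\alpha+1/2}\subset L^4_tL^{2d}$. On the spectrum of the third we have $1/\omega\le2\eps$, so its norm in $L^2_tL^\infty$ is at most $2\eps\|m_1[h_\eps]\|_{L^1}\to0$. Interpolation with $L^\infty_t\dot H^\alpha\subset L^\infty_tL^d$ proves (i).

The equations for $W^0$ and $Z$ were identified in Proposition \ref{profile}. It remains to show that, on $\RR^d$,
\[
e^{-t\cA/\eps}e^{\nu_at\Delta}Z(0)\to0\quad\text{in }L^4(0,\infty;L^{2d}).
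\]
This norm is $\lesssim|Z(0)|_*$ uniformly in $\eps$, so we may assume that $\hat Z(0)\in C_c^\infty(\RR^d\setminus\{0\})$, still with $\Pi_0Z(0)=0$. The $L^2$ and $L^{2d}$ norms then decay exponentially in $t$, uniformly in $\eps$. For fixed $t>0$, the dispersive estimate for $e^{\pm ict|\nabla|/\eps}$ shows that the $L^\infty$ norm is $O(\eps^{(d-1)/2})$. Interpolation and dominated convergence prove (ii).

\subsection{Convergence of the Kinetic Part}
We now prove (iii), in three steps.

\textbf{(a) $|m[g_\eps]|_*$ is bounded.} Write $m=m[g_\eps]$ and $m_1=m_1[g_\eps]$. By \eqref{pointwise} and \eqref{Nbound},
\[
m\lesssim\|\hat g_{\eps,0}\|+\cK(m_1,m_1)+\eps\,m*m .
\]
Let $\varrho_l=[\xi]^\alpha\min\{1,l[\xi]\}$. Then $\|\varrho_lm\|_{L^2}$ is finite, because $|m|_\eps$ is. By \eqref{young} and \eqref{c2},
\[
\|\varrho_lm\|_{L^2}\lesssim|g_{\eps,0}|_*+|m_1|_*^2+\eps\|m\|_{L^1}\|\varrho_lm\|_{L^2}.
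\]
We have $\eps\|m\|_{L^1}\le|\chi_\eps M|_\eps+\|h_\eps\|_{X_\eps}\to0$. So the last term can be absorbed for small $\eps$, and we let $l\to\infty$.

\textbf{(b) Comparison with $y_\eps$.} We have
\[
g_\eps-y_\eps-U_\eps(\iI-\pP)g_{\eps,0}=U_\eps(\pP g_{\eps,0}-w_0)+\Psi_\eps S,
\]
where $S=\Gamma(\bar w_\eps-w_\eps,\bar w_\eps+w_\eps)+\Gamma(g_\eps+\bar w_\eps,h_\eps)$. Let $a_\eps=m+\chi_\eps M$. Then $|a_\eps|_*$ is bounded and $\eps\|a_\eps\|_{L^1}\to0$. By \eqref{Nbound}, \eqref{c2} and \eqref{young},
\[
|N[S]|_*\lesssim|(1-\chi_\eps)M|_*|M|_*+|a_\eps|_*\|h_\eps\|_{X_\eps}+\eps\|a_\eps\|_{L^1}|a_\eps|_*\to0 .
\]
By \eqref{pointwise}, the difference above tends to zero in $L^\infty_t\dot H^\alpha_xL^2_v$.

\textbf{(c) The microscopic part of $y_\eps$.} In view of Lemma \ref{consistency} and \eqref{M1}, it remains to prove that $\sup_t\|(\iI-\pP)\hat y_\eps(\xi)\|\to0$ for a.e.\ $\xi$. Fix $\xi$ with $M_1(\xi)<\infty$. By \eqref{BGLid}, the source at $\xi$ is a superposition in $\eta$ of terms $e^{i\lambda t/\eps}\cL\psi(t)$ with $\lambda\in\RR$. The functions $\psi$ are independent of $\eps$ and take values in a fixed finite-dimensional subspace of $\cS\cap\ker\pP$. Their $L^2_t$ norms are integrable in $\eta$. By linearity, \eqref{energyest}, dominated convergence and density, it suffices to consider \eqref{lin} with
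\[
y^0\in\cN,\qquad S=e^{i\lambda t/\eps}\cL\psi(t),\qquad\psi\in C_c^1(0,T).
\]

Let $\phi=e^{i\lambda t/\eps}\psi-ik\Phi y_1$, where the last term is omitted if $\xi=0$. Then $z=y_2-\eps\phi$ is microscopic and satisfies
\[
\p_tz+\frac i\eps(\iI-\pP)(v\cdot\xi)z+\frac1{\eps^2}\cL z
=-\eps\p_t\phi-i(\iI-\pP)(v\cdot\xi)\phi .
\]
By \eqref{cons}, \eqref{energyest} and Lemma \ref{burnett}, the right-hand side is bounded in $L^2_tV'$ and $\phi$ is bounded in $L^\infty_tL^2_v$, uniformly in $\eps$. The term $\pP(v\cdot\xi)z$ is orthogonal to $z$, and $z(0)=O(\eps)$. So \eqref{identity} and \eqref{H2} give $\sup_t\|z\|=O(\eps)$. Therefore $\sup_t\|y_2\|=O(\eps)$, and Theorem \ref{thm2} is proved. \qed

\subsection{Proof of Theorem \ref{thm3}}
Choose a nonconstant divergence-free field $q\in C_c^\infty(\Omega;\RR^3)$. With the radial cutoff $\varphi_R$ of Section 2, put
\[
h=\varphi_R(v)\sum_{i,j}A_{ij}(v)\,\p_iq_j(x),\qquad
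\nu_R=\frac1{10}\sum_{i,j}(\varphi_RA_{ij},\cL^{-1}A_{ij}).
\]
Since $\nu_R\to\nu$, we can fix $R$ with $\nu_R>0$. Isotropy and $\xi\cdot\hat q=0$ give
\[
\pP h=0,\qquad\Phi^*\hat h=ik\nu_R\,(0,\hat q,0).
\]
The density $\mu+\delta\sqrt\mu h$ is nonnegative for small $\delta$. By \eqref{sobolev}, $\cE_\eps(\eps^{-1}h)$ is bounded. For small $\delta$, Theorem \ref{thm1} therefore gives global solutions with $\|g_\eps\|_{X_\eps}\le C\delta$. By \eqref{mainlin} and Lemma \ref{bilinear},
\begin{equation}\label{second}
\|g_\eps-\delta U_\eps(\eps^{-1}h)\|_{X_\eps}\le C\delta^2 .
\end{equation}

We compute the limit of the linear term. Fix $\xi\ne0$, and let $y$ solve \eqref{lin} with $S=0$ and $y^0=\eps^{-1}\hat h(\xi)$. By \eqref{pointwise},
\begin{equation}\label{ybounds}
\eps\sup_t\|y\|+\|y_2\|_{L^2_tV}\lesssim\|\hat h\|,\qquad m_1[y]\lesssim\omega\|\hat h\| .
\end{equation}
Consequently $\cL y_2=-\eps^2\p_ty-i\eps(v\cdot\xi)y$ tends to zero in the sense of distributions on $(0,\infty)\times\RR^3$. Since $\cL$ is injective on $V\cap\ker\pP$, it follows that $y_2\rightharpoonup0$ in $L^2_tV$. Hence the remainder \eqref{r} tends weakly to zero in $L^2_t$.

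The corrected variable \eqref{corrected} satisfies $\tilde y-y_1\to0$ in $L^2_t$, while its initial value is independent of $\eps$:
\[
\tilde y(0)=-ik\Phi^*\hat h=\nu_Rk^2(0,\hat q,0).
\]
Applying $\Pi_0$ to \eqref{tilde}, we obtain
\[
\Pi_0y_1\rightharpoonup\nu_Rk^2e^{-\nu k^2t}(0,\hat q,0)\quad\text{in }L^2(0,\infty).
\]
By \eqref{ybounds} we may pass to the limit under the integral in $\xi$. Thus, in the sense of distributions,
\[
\mathcal P\big(U_\eps(t)(\eps^{-1}h),v\sqrt\mu\big)\to-\nu_Re^{\nu t\Delta}\Delta q .
\]
Suppose that $\mathcal P(g_\eps,v\sqrt\mu)\to0$ along some sequence. Then \eqref{second} and the lower semicontinuity of the $L^\infty_t\dot H^\alpha$ norm give $\delta\nu_R\|\Delta q\|_{\dot H^\alpha}\le C\delta^2$. As $\Delta q\neq0$, this is false for small $\delta$. \qed

\begin{thebibliography}{99}

\bibitem{AMUXY1} R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu and T. Yang,
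\emph{The Boltzmann equation without angular cutoff in the whole space: I, Global existence for soft potential}.
J. Funct. Anal. \textbf{262} (2012), 915--1010.

\bibitem{AMUXY2} R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu and T. Yang,
\emph{Local existence with mild regularity for the Boltzmann equation}.
Kinet. Relat. Models \textbf{6} (2013), 1011--1041.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin,
\emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem{BGL} C. Bardos, F. Golse and C. D. Levermore,
\emph{Fluid dynamic limits of kinetic equations I: Formal derivations}.
J. Stat. Phys. \textbf{63} (1991), 323--344.

\bibitem{BU} C. Bardos and S. Ukai,
\emph{The classical incompressible Navier-Stokes limit of the Boltzmann equation}.
Math. Models Methods Appl. Sci. \textbf{1} (1991), 235--257.

\bibitem{Briant} M. Briant,
\emph{From the Boltzmann equation to the incompressible Navier-Stokes equations on the torus: a quantitative error estimate}.
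J. Differential Equations \textbf{259} (2015), 6072--6141.

\bibitem{CC} C. Cao and K. Carrapatoso,
\emph{Hydrodynamic limit for the non-cutoff Boltzmann equation}. arXiv:2304.06362.

\bibitem{CGT} K. Carrapatoso, I. Gallagher and I. Tristani,
\emph{The Navier-Stokes limit of kinetic equations for low regularity data}. arXiv:2503.12046.

\bibitem{Danchin} R. Danchin,
\emph{Zero Mach number limit for compressible flows with periodic boundary conditions}.
Amer. J. Math. \textbf{124} (2002), 1153--1219.

\bibitem{DEL} A. De Masi, R. Esposito and J. L. Lebowitz,
\emph{Incompressible Navier-Stokes and Euler limits of the Boltzmann equation}.
Comm. Pure Appl. Math. \textbf{42} (1989), 1189--1214.

\bibitem{DLSS} R. Duan, S. Liu, S. Sakamoto and R. M. Strain,
\emph{Global mild solutions of the Landau and non-cutoff Boltzmann equations}.
Comm. Pure Appl. Math. \textbf{74} (2021), 932--1020.

\bibitem{GIP} I. Gallagher, D. Iftimie and F. Planchon,
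\emph{Non-explosion en temps grand et stabilit\'e de solutions globales des \'equations de Navier-Stokes}.
C. R. Math. Acad. Sci. Paris \textbf{334} (2002), 289--292.

\bibitem{GT} I. Gallagher and I. Tristani,
\emph{On the convergence of smooth solutions from Boltzmann to Navier-Stokes}.
Ann. H. Lebesgue \textbf{3} (2020), 561--614.

\bibitem{Gervais} P. Gervais,
\emph{On the convergence from Boltzmann to Navier-Stokes-Fourier for general initial data}.
SIAM J. Math. Anal. \textbf{55} (2023), 805--848.

\bibitem{GL} P. Gervais and B. Lods,
\emph{Hydrodynamic limits for kinetic equations preserving mass, momentum and energy: a spectral and unified approach in the presence of a spectral gap}. arXiv:2304.11698.

\bibitem{GSR} F. Golse and L. Saint-Raymond,
\emph{The Navier-Stokes limit of the Boltzmann equation for bounded collision kernels}.
Invent. Math. \textbf{155} (2004), 81--161.

\bibitem{Grad} H. Grad,
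\emph{Asymptotic theory of the Boltzmann equation}.
Phys. Fluids \textbf{6} (1963), 147--181.

\bibitem{Guo04} Y. Guo,
\emph{The Boltzmann equation in the whole space}.
Indiana Univ. Math. J. \textbf{53} (2004), 1081--1094.

\bibitem{Guo06} Y. Guo,
\emph{Boltzmann diffusive limit beyond the Navier-Stokes approximation}.
Comm. Pure Appl. Math. \textbf{59} (2006), 626--687.

\bibitem{JL} N. Jiang and C. D. Levermore,
\emph{Weakly nonlinear-dissipative approximations of hyperbolic-parabolic systems with entropy}.
Arch. Ration. Mech. Anal. \textbf{201} (2011), 377--412.

\bibitem{JXZ} N. Jiang, C.-J. Xu and H. Zhao,
\emph{Incompressible Navier-Stokes-Fourier limit from the Boltzmann equation: classical solutions}. arXiv:1401.6374.

\bibitem{Kawashima} S. Kawashima,
\emph{The Boltzmann equation and thirteen moments}.
Japan J. Appl. Math. \textbf{7} (1990), 301--320.

\bibitem{LM} C. D. Levermore and N. Masmoudi,
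\emph{From the Boltzmann equation to an incompressible Navier-Stokes-Fourier system}.
Arch. Ration. Mech. Anal. \textbf{196} (2010), 753--809.

\bibitem{Masmoudi} N. Masmoudi,
\emph{Incompressible, inviscid limit of the compressible Navier-Stokes system}.
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{18} (2001), 199--224.

\bibitem{Mouhot} C. Mouhot,
\emph{Explicit coercivity estimates for the linearized Boltzmann and Landau operators}.
Comm. Partial Differential Equations \textbf{31} (2006), 1321--1348.

\bibitem{SR} L. Saint-Raymond,
\emph{Hydrodynamic limits: some improvements of the relative entropy method}.
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 705--744.

\bibitem{Schochet} S. Schochet,
\emph{Fast singular limits of hyperbolic PDEs}.
J. Differential Equations \textbf{114} (1994), 476--512.

\end{thebibliography}
\end{document}
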